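\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the central limit theorems for local $U$-statistics on diverging halfspaces}
\author{Claude}
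\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thomas proved finite-dimensional central limit theorems for local $U$-statistics of a Poisson process restricted to diverging halfspaces. The limits in different directions are independent for light-tailed densities and correlated for heavy-tailed ones. We give a self-contained proof whose only input from point process theory is the Mecke formula. One change of variables yields the limiting variances for all tails. A telescoping sum and the tangent line inequality for convex functions then reduce normal approximation, in Kolmogorov distance, to a second moment estimate. The proof also weakens the growth conditions, sharpens the rates, and covers tails between exponential and Gaussian.
\end{abstract}

\section{Introduction}

Geometric statistics of the outlying points of a random sample have mostly been studied under spherical symmetry, on the complement of a large ball \cite{owada,owadaadler}. Thomas \cite{thomas} introduced a directional version. Let $f$ be a density whose level sets are dilates of one convex set, and let $\Pn$ be a Poisson process with intensity $nf$. For $\theta\in S^{d-1}$, let $H(\theta)$ be the halfspace that touches the convex set from outside in direction $\theta$. The statistic $S_{k,n}(\theta)$ is a weighted count of the clusters of $k+1$ points of $\Pn$, of diameter $O(r_n)$, that lie in $H_n(\theta)=t_nH(\theta)$, where $t_n\to\infty$.

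Our purpose is a short proof of his main result \cite[Theorem 1.1]{thomas}, including its precise and quantitative forms \cite[Theorems 4.3, 4.5 and 4.6]{thomas}. Two sequences, defined in Section~\ref{ss:scales}, govern the problem. The expected number of points in $H_n(\theta)$ has order $N_n$, and the expected number of these in any ball of radius $r_n$ has order at most $\lambda_n$.

\begin{theorem}\label{t:main}
Adopt the setting of Section~\ref{s:setup}, and suppose that the normalizing sequence $\tau_{k,n}$ of \eqref{e:tau} tends to infinity. Then for distinct $\theta_1,\dots,\theta_m\in S^{d-1}$,
\[
\tau_{k,n}^{-1/2}\big(S_{k,n}(\theta_i)-\E S_{k,n}(\theta_i)\big)_{i=1}^m\Rightarrow\big(\G(\theta_i)\big)_{i=1}^m,
\]
where $\G$ is the following centered Gaussian process.
\begin{enumerate}
\item[(i)] For a light tail, the variables $\G(\theta)$ are independent, with the variances $\sigma_h^2(\theta)$ of \eqref{e:limits}.
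\item[(ii)] For a heavy tail, $\Cov(\G(\theta),\G(\theta'))=\nu_h(H(\theta)\cap H(\theta'))$, where $\nu_h$ is the absolutely continuous measure of \eqref{e:limits}.
\end{enumerate}
Moreover, if $U_n=\sum_ic_iS_{k,n}(\theta_i)$ with $c_i\in\R$, and $\sum_ic_i\G(\theta_i)$ has positive variance, then
\begin{equation}\label{e:rate}
d_K\bigg(\frac{U_n-\E U_n}{\sqrt{\Var\,U_n}},Z\bigg)=O\big(\Lambda_n^{-1/2}\big),\qquad \Lambda_n:=N_n\min(1,\lambda_n)^k.
\end{equation}
\end{theorem}

Here $Z$ is standard normal, with distribution function $\Phi$, and $d_K(X,Z)=\sup_s|\P(X\le s)-\Phi(s)|$. The growth conditions of \cite{thomas} imply $\tau_{k,n}\to\infty$, and \eqref{e:rate} implies the rates obtained there (Remark~\ref{r:compare}). The theorem also covers the tails between exponential and Gaussian that were left open at the end of that paper. Asymptotic independence is an immediate consequence.

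\begin{corollary}\label{c:ind}
In the situation of Theorem~\ref{t:main}(i), let $\theta\ne\theta'$ satisfy $\sigma_h^2(\theta),\sigma_h^2(\theta')>0$. Then, uniformly in $s,s'\in\R$,
\[
\P\big(S_{k,n}(\theta)\le s,\ S_{k,n}(\theta')\le s'\big)-\P\big(S_{k,n}(\theta)\le s\big)\,\P\big(S_{k,n}(\theta')\le s'\big)\to0.
\]
\end{corollary}

The proof in \cite{thomas} combines three separate moment calculations, the tail estimates of Balkema and Embrechts \cite{balkema}, and the Malliavin--Stein bounds of \cite{reitzner,schulte}. These bounds descend from \cite{pstu} and use chaos expansions and product formulas for multiple Wiener--It\^o integrals. Other general tools exist for the last step. Trauthwein and Yukich \cite{trauthwein} recently derived Berry--Esseen bounds for local $U$-statistics from second-order Poincar\'e inequalities, again by the Malliavin--Stein method. The method of moments and cumulants \cite{lpst} works with diagram formulas of every order. We use none of these results. Our normal approximation needs only variances, and it has no Taylor remainder to estimate.

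Several ingredients are borrowed, although we prove them all. The light tail coordinates and their Gauss--exponential limit are due to Balkema and Embrechts \cite{balkema}, and our one-dimensional tail bounds are classical \cite{resnick}. Rescaling a cluster about one of its points is standard for random geometric graphs \cite{penrose}. The covariance identity of Lemma~\ref{l:cov} is the integration by parts formula used in \cite{pstu}, made explicit. Its function $K$ is $-DL^{-1}V$ in Malliavin notation, by a formula stated in \cite[Section 3.2]{reitzner}. Our convexity argument is a two-sided form of the monotonicity device of Shao and Zhang \cite{shaozhang}, which Lachi\`eze-Rey, Peccati and Yang \cite{lrpy} brought to the Poisson space. The resulting inequality, Theorem~\ref{t:be}, is essentially the one that \cite{thomas} takes from \cite{reitzner,schulte}. What we contribute is its short proof and the common treatment of all tails. The better rates come from applying it to the restricted process.

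Section~\ref{s:setup} describes the model and rescales the density. Section~\ref{s:mom} computes the limiting covariances, and Section~\ref{s:clt} completes the proof. Section~\ref{s:cond} records a consequence for processes conditioned to lie in a halfspace.

\section{Setup}\label{s:setup}

The letter $C$ denotes a positive constant that does not depend on $n$ and may change from line to line. Estimates involving $n$ are asserted for large $n$. Balls $B(x,\delta)$ are closed, and we write $z=(u,v)\in\R^{d-1}\times\R$.

Let $D\subset\R^d$ be a bounded open convex set containing the origin. Its gauge $\gamma(x)=\inf\{s>0:x\in sD\}$ is convex, positively homogeneous, and at least $\|x\|/C$. For $\theta\in S^{d-1}$ and a sequence $t_n\to\infty$, put
\[
\zeta(\theta)=\sup_{x\in D}\inp{\theta}{x},\qquad H(\theta)=\{x:\inp{\theta}{x}\ge\zeta(\theta)\},\qquad H_n(\theta)=t_nH(\theta).
\]
Since $x/\gamma(x)\in\bar D$ for $x\neq0$, we have
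\begin{equation}\label{e:support}
\gamma(x)\ge\inp{\theta}{x}/\zeta(\theta),\qquad x\in\R^d.
\end{equation}
In particular $\gamma\ge t_n$ on $H_n(\theta)$.

For light tails $D$ is assumed \emph{rotund}: away from the origin, $\gamma$ is $C^2$ and $\gamma^2$ has positive definite Hessian. In that case let $p=p(\theta)$ maximize $\inp{\theta}{\cdot}$ on $\bar D$. Equality holds in \eqref{e:support} at $p$, so $\nabla\gamma(p)=\theta/\zeta(\theta)$. If $p\in H(\theta')$, the same reasoning gives $\nabla\gamma(p)=\theta'/\zeta(\theta')$. Hence
\begin{equation}\label{e:separate}
p(\theta)\notin H(\theta')\qquad\text{for }\theta'\ne\theta.
\end{equation}
The Hessians of $\gamma$ and $\gamma^2/2$ at $p$ agree as quadratic forms on $\theta^\perp$, so they define an inner product there. Let $A=A_\theta$ be a matrix whose first $d-1$ columns are an orthonormal basis for this inner product and whose last column is $p$. Then $A$ is invertible, it maps $\{v\ge1\}$ onto $H(\theta)$, and Taylor's formula reads
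\begin{equation}\label{e:taylor}
\gamma\big(A(u,1+v)\big)=1+v+\|u\|^2/2+o\big(\|u\|^2+|v|\big),\qquad(u,v)\to0.
\end{equation}

\subsection{The functionals}

Fix an integer $k\ge0$ and a bounded, symmetric, measurable, translation invariant function $h:(\R^d)^{k+1}\to[0,\infty)$ that vanishes on tuples of diameter greater than some $\kappa>0$. Let $r_n>0$ converge to $r\in[0,\infty)$. Given a density $f$, let $\Pn$ be a Poisson process with intensity measure $\mu_n(dx)=nf(x)\,dx$, and set
\[
S_{k,n}(\theta)=\sum_{\Y\subset\Pn\cap H_n(\theta),\ |\Y|=k+1}h(\Y/r_n).
\]
Thus $h(\cdot/r_n)$ is the kernel denoted by $h^k_{r_n}$ in \cite{thomas}.

Let $\eta$ be a Poisson process on $\R^d$ with finite atomless intensity measure $\mu$. Write $\eta^j_{\ne}$ for the set of $j$-tuples of distinct points of $\eta$. The Mecke formula and its iterate \cite[Chapter 4]{lastpen} state that
\begin{equation}\label{e:mecke}
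\E\sum_{x\in\eta}F(x,\eta\setminus\{x\})=\E\int F(x,\eta)\,\mu(dx),\qquad
\E\sum_{\x\in\eta^j_{\ne}}G(\x)=\int G\,d\mu^j.
\end{equation}
We apply them only to measurable functions bounded by a polynomial in the number of points, so all expectations are finite.

\subsection{The distributions}

The density is $f=g\circ\gamma$, where $g:[0,\infty)\to(0,\infty)$ is nonincreasing. For each type of tail and each $\theta$ we choose an affine bijection $T_n$ of $\R^d$, and study
\[
f_n(z)=\frac{f(T_nz)}{g(t_n)}\,\ind{T_nz\in H_n(\theta)}\in[0,1].
\]

\subsubsection{Light tails}

Here $D$ is rotund and $g$ is a constant multiple of $e^{-\psi}$, where $\psi$ is $C^2$, $\psi'>0$, $\psi(t)\to\infty$, and $a=1/\psi'$ satisfies $a'(t)\to0$ as $t\to\infty$. Put
\[
a_n=a(t_n),\qquad b_n=\sqrt{t_na_n},\qquad T_n(u,v)=A(b_nu,\,t_n+a_nv).
\]
Since $a'\to0$, the ratio $a_n/b_n=b_n/t_n$ tends to zero. Note that $T_n(u,v)\in H_n(\theta)$ exactly when $v\ge0$.

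\begin{lemma}\label{l:light}
Let $f_\infty(u,v)=e^{-\|u\|^2/2-v}\ind{v\ge0}$. If $z_n\to z=(u,v)$ with $v\ne0$, then $f_n(z_n)\to f_\infty(z)$. Moreover $f_n(z)\le f_*(z):=C(1+\|z\|)^{-2d}$ for all $z$.
\end{lemma}

\begin{proof}
Define $s_n$ by $\gamma(T_nz)=t_n+a_ns_n(z)$. It is convex, vanishes at $0$, and is nonnegative on $\{v\ge0\}$. By homogeneity and \eqref{e:taylor}, $s_n(u,v)\to\|u\|^2/2+v$ locally uniformly. This limit is at least $1/2$ on the hemisphere $\{\|z\|=1,\ v\ge0\}$. Convexity therefore gives $s_n(z)\ge\|z\|/3$ whenever $\|z\|\ge1$ and $v\ge0$.

Next let $\varepsilon_n=\sup_{t\ge t_n}|a'(t)|$, so that $\varepsilon_n\to0$ and $|a(t_n+a_nt)/a_n-1|\le\varepsilon_nt$ for $t\ge0$. It follows that
\[
\frac{g(t_n+a_ns)}{g(t_n)}=\exp\bigg(-\int_0^s\frac{a_n}{a(t_n+a_nt)}\,dt\bigg)
\]
tends to $e^{-s}$ locally uniformly in $s\ge0$, and is at most $(1+s/(2d))^{-2d}$ once $\varepsilon_n\le1/(2d)$. Substituting $s_n$ for $s$ proves both claims.
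\end{proof}

\subsubsection{Heavy tails}

Here $g(ts)/g(t)\to s^{-\alpha}$ as $t\to\infty$ for every $s>0$, where $\alpha>d$. Put $T_nz=t_nz$. To keep one notation for both tails, let $A$ be the identity and $a_n=b_n=t_n$.

\begin{lemma}\label{l:heavy}
Let $f_\infty(z)=\gamma(z)^{-\alpha}\ind{z\in H(\theta)}$. If $z_n\to z\notin\partial H(\theta)$, then $f_n(z_n)\to f_\infty(z)$. Moreover, for fixed $\alpha'\in(d,\alpha)$, we have $f_n(z)\le f_*(z):=C(1+\|z\|)^{-\alpha'}$ for all $z$.
\end{lemma}

\begin{proof}
The monotone functions $s\mapsto g(t_ns)/g(t_n)$ have a continuous limit on $(0,\infty)$, so they converge locally uniformly. For large $t$ we have $g(2t)\le2^{-\alpha'}g(t)$, and iteration gives $g(t_ns)/g(t_n)\le(s/2)^{-\alpha'}$ for $s\ge1$. Now substitute $\gamma$ for $s$.
\end{proof}

For either tail, $f_*$ is integrable.

\subsection{The scale of a cluster}\label{ss:scales}

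In the coordinates given by $A$, the mass of $H_n(\theta)$ has horizontal extent $b_n$ and vertical extent $a_n$. In each direction, a cluster is confined by this extent or by $r_n$, whichever has the smaller order. Call the resulting lengths $\bar b_n$ and $\bar a_n$, and define the diagonal maps
\[
R_n(u,v)=\Big(\frac{\bar b_n}{r_n}u,\frac{\bar a_n}{r_n}v\Big),\qquad
Q_n(u,v)=\Big(\frac{\bar b_n}{b_n}u,\frac{\bar a_n}{a_n}v\Big).
\]
Precisely, we assume that one of the four cases below holds, with $\varrho\in[0,\infty)$. The table defines $\bar b_n,\bar a_n$ and lists the limits $R,Q$ of $R_n,Q_n$.
\[
\begin{array}{llccc}
\text{case}&\text{assumption}&(\bar b_n,\bar a_n)&R(u,v)&Q(u,v)\\ \hline
\text{(H)}&\text{heavy tail}&(r_n,r_n)&(u,v)&(0,0)\\
\text{(L1)}&\text{light tail, }r_n/a_n\to\varrho&(r_n,r_n)&(u,v)&(0,\varrho v)\\
\text{(L2)}&\text{light tail, }a_n/r_n\to0,\ r_n/b_n\to0&(r_n,a_n)&(u,0)&(0,v)\\
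\text{(L3)}&\text{light tail, }b_n/r_n\to\varrho&(b_n,a_n)&(\varrho u,0)&(u,v)
\end{array}
\]
Thomas writes $\xi=\lim a_n$ and $\beta=\lim b_n$. His case $\xi>0$ falls under (L1) with $\varrho=r/\xi$, and his case $\beta<\infty$, $r>0$ falls under (L3) with $\varrho=\beta/r$. The regime $\xi=0$, $\beta=\infty$, $r>0$, which he leaves open, falls under (L2).

In cases (L2) and (L3) only, we assume for each direction $\theta$ under consideration that
\begin{equation}\label{e:cont}
h\text{ is continuous at }(0,ARy_1,\dots,ARy_k)\text{ for almost every }(y_1,\dots,y_k).
\end{equation}
This is the almost everywhere continuity used in \cite[Proposition 3.3]{thomas}; see Remark~\ref{r:cont}.

Now set
\[
q_n=b_n^{d-1}a_n,\qquad N_n=ng(t_n)q_n,\qquad \lambda_n=ng(t_n)\bar b_n^{d-1}\bar a_n=N_n\det Q_n.
\]
As in \cite{thomas}, we assume that $\lambda_n\to\chi\in[0,\infty]$ and define
\begin{equation}\label{e:tau}
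\tau_{k,n}=\begin{cases}N_n\lambda_n^k&\text{if }\chi=0,\\ N_n&\text{if }0<\chi<\infty,\\ N_n\lambda_n^{2k}&\text{if }\chi=\infty.\end{cases}
\end{equation}
These are the normalizations in his central limit theorems, where the heavy tail sequence is called $\upsilon_{k,n}$.

All our integrals are handled by the identity
\begin{equation}\label{e:change}
T_n(z+Q_ny)=T_nz+r_nAR_ny
\end{equation}
and the following bound.

\begin{lemma}\label{l:dom}
There is a measurable function $\Psi$ with $\sup_z\int\Psi(z,y)\,dy<\infty$ such that
\[
\ind{\|AR_ny\|\le\kappa}\,f_n(z+Q_ny)\le\Psi(z,y)\qquad\text{for all }z,y\in\R^d.
\]
Furthermore,
\begin{equation}\label{e:mass}
\frac{\mu_n(H_n(\theta))}{N_n}\to|\det A|\int f_\infty\in(0,\infty),\qquad
\sup_{x\in\R^d}\mu_n\big(H_n(\theta)\cap B(x,\kappa r_n)\big)\le C\lambda_n.
\end{equation}
\end{lemma}

\begin{proof}
In case (H) take $\Psi=\ind{\|y\|\le\kappa}$. In the other cases Lemma~\ref{l:light} gives $f_n(z)\le C\prod_{i=1}^d(1+|z^{(i)}|)^{-2}$, where $z^{(i)}$ is the $i$th coordinate. For each $i$, the $i$th diagonal entry of $R_n$ or of $Q_n$ equals $1$. So we may take
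\[
\Psi(z,y)=C\prod_{i=1}^d\Big(\ind{|y^{(i)}|\le\kappa\|A^{-1}\|}+\big(1+|z^{(i)}+y^{(i)}|\big)^{-2}\Big).
\]
Since $\mu_n(H_n(\theta))=|\det A|N_n\int f_n$, the first part of \eqref{e:mass} follows by dominated convergence. For the second, write $x=T_nz$ and parametrize the ball by $y$ through \eqref{e:change}. The mass in question is then at most $|\det A|\lambda_n\int\Psi(z,y)\,dy$.
\end{proof}

\section{Covariance convergence}\label{s:mom}

Two sets of $k+1$ points that share $\ell$ points contain $j=2k+2-\ell$ points in all. With this meaning of $j$, define for $1\le\ell\le k+1$
\begin{align*}
h_\ell(x_0,\dots,x_{j-1})&=h(x_0,\dots,x_k)\,h(x_0,\dots,x_{\ell-1},x_{k+1},\dots,x_{j-1}),\\
\I_{k,\ell}(\theta)&=|\det A|^j\iint h_\ell(0,AR\y)\,f_\infty(z)\prod_{i=1}^{j-1}f_\infty(z+Qy_i)\,d\y\,dz.
\end{align*}
Here $\y=(y_1,\dots,y_{j-1})\in(\R^d)^{j-1}$, and matrices act on each entry of $\y$. For heavy tails define also
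\[
\nu_{h,\ell}(dz)=\bigg(\int h_\ell(0,\y)\,d\y\bigg)\gamma(z)^{-\alpha j}\,dz.
\]
In the three regimes of \eqref{e:tau}, the ratio $N_n\lambda_n^{j-1}/\tau_{k,n}$ tends to $\ind{\ell=k+1}$, $\chi^{j-1}$ and $\ind{\ell=1}$, respectively. Let $\omega_\ell$ be this limit divided by $\ell!\,((k+1-\ell)!)^2$, and put
\begin{equation}\label{e:limits}
\sigma_h^2(\theta)=\sum_{\ell=1}^{k+1}\omega_\ell\,\I_{k,\ell}(\theta),\qquad
\nu_h=\sum_{\ell=1}^{k+1}\omega_\ell\,\nu_{h,\ell}.
\end{equation}

\begin{proposition}\label{p:cov}
The sequence $\tau_{k,n}^{-1}\Cov(S_{k,n}(\theta),S_{k,n}(\theta'))$ converges to $\sigma_h^2(\theta)\ind{\theta=\theta'}$ for light tails, and to $\nu_h(H(\theta)\cap H(\theta'))$ for heavy tails. These limits are finite.
\end{proposition}

\begin{proof}
Expand $S_{k,n}(\theta)S_{k,n}(\theta')$, group the pairs of subsets by the size $\ell$ of their intersection, and apply \eqref{e:mecke}. Disjoint pairs contribute the product of the means, so
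\[
\Cov\big(S_{k,n}(\theta),S_{k,n}(\theta')\big)=\sum_{\ell=1}^{k+1}\frac{J_\ell}{\ell!\,((k+1-\ell)!)^2},\qquad J_\ell=\int h_\ell(\x/r_n)\,\mu_n^j(d\x).
\]
In $J_\ell$, the arguments of the first factor $h$ are restricted to $H_n(\theta)$ and those of the second to $H_n(\theta')$. Both factors involve $x_0$, so the integrand vanishes unless every $x_i$ lies in $B(x_0,\kappa r_n)$. It remains to find the limit of $J_\ell/(N_n\lambda_n^{j-1})$.

\emph{Equal directions.} Substitute $x_0=T_nz$ and $x_i=T_n(z+Q_ny_i)$. By \eqref{e:change} and translation invariance,
\[
\frac{J_\ell}{N_n\lambda_n^{j-1}}=|\det A|^j\iint h_\ell(0,AR_n\y)\,f_n(z)\prod_{i=1}^{j-1}f_n(z+Q_ny_i)\,d\y\,dz.
\]
The integrand is at most $Cf_*(z)\prod_i\Psi(z,y_i)$, which is integrable. The factors $f_n$ converge almost everywhere by Lemmas~\ref{l:light} and~\ref{l:heavy}. The factor $h_\ell$ does not depend on $n$ in cases (H) and (L1), and converges almost everywhere by \eqref{e:cont} otherwise. Hence the limit is $\I_{k,\ell}(\theta)$, which in case (H) equals $\nu_{h,\ell}(H(\theta))$.

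\emph{Distinct directions, heavy tails.} The substitution does not depend on the direction, so only the halfspace indicators in the last display change. The same dominating function applies. The product of the indicators tends almost everywhere to $\ind{z\in H(\theta)\cap H(\theta')}$, so the limit is $\nu_{h,\ell}(H(\theta)\cap H(\theta'))$.

\emph{Distinct directions, light tails.} Integrating out $x_1,\dots,x_{j-1}$ by means of \eqref{e:mass} gives
\[
\frac{J_\ell}{N_n\lambda_n^{j-1}}\le\frac{C\mu_n(H_n(\theta)\cap H_n(\theta'))}{N_n}\le C\int f_*(z)\,\ind{T_nz/t_n\in H(\theta')}\,dz.
\]
For each $z$ we have $T_nz/t_n\to p(\theta)$, a point outside the closed set $H(\theta')$ by \eqref{e:separate}. The integral therefore tends to zero.
\end{proof}

\begin{remark}
The integrals in \cite{thomas} are recovered by substituting $y_i\mapsto A^{-1}y_i$ in case (L1), and $z_i=z+y_i$ in case (L3). In all cases the integral over $z$ in $\I_{k,\ell}(\theta)$ is positive for every $\y$. Thus $\sigma_h^2(\theta)>0$ unless $h(0,ARy_1,\dots,ARy_k)$ vanishes almost everywhere.
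\end{remark}

\begin{remark}\label{r:cont}
The configurations in \eqref{e:cont} lie in a hyperplane. The hypothesis ``a.e.\ continuous'' in \cite[Proposition 3.3]{thomas} is applied there at these configurations, and it cannot be read as referring to Lebesgue measure on $(\R^d)^{k+1}$. Indeed, take $h=\ind{\|x_0-x_1\|\le1}$ and double it where $x_0-x_1\perp\theta$. This preserves continuity Lebesgue almost everywhere and almost surely leaves the statistic unchanged, but it multiplies the variance formula in case (L3) by four. We use \eqref{e:cont} only to identify the limiting variance.
\end{remark}

\section{Normal approximation and asymptotic (in)dependence}\label{s:clt}

\subsection{A Kolmogorov bound}

In this subsection $\eta$ is a Poisson process on $\R^d$ whose atomless intensity measure $\mu$ satisfies
\[
\mu(\R^d)\le N,\qquad\sup_x\mu(B(x,\delta))\le\lambda,
\]
for some $N,\lambda,\delta\in(0,\infty)$. Constants $C$ depend only on $k$, and we put
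\[
\Delta^2=N\lambda^k(1+\lambda)^{3k}.
\]
The \emph{$U$-statistic} with symmetric measurable kernel $F:(\R^d)^{k+1}\to\R$ is the sum of $F$ over all subsets of $\eta$ of size $k+1$.

\begin{theorem}\label{t:be}
Let $U$ be a $U$-statistic whose kernel satisfies $|F|\le1$ and vanishes on tuples of diameter greater than $\delta$. If $\sigma^2=\Var\,U>0$, then
\[
d_K\big((U-\E U)/\sigma,\,Z\big)\le C\Delta/\sigma^2.
\]
\end{theorem}

The proof uses three short lemmas. Call a tuple \emph{connected} if joining its points at distance at most $\delta$ produces a connected graph. A \emph{cluster sum of size $j$} is a random variable
\[
Y=\sum_{\x\in\eta^i_{\ne}}\int G(\x,\y)\,\mu^{j-i}(d\y),\qquad0\le i\le j,
\]
where $G$ is measurable, $|G|\le1$, and $G$ vanishes off the connected $j$-tuples.

\begin{lemma}\label{l:var}
If $Y$ is a cluster sum of size $j$ with $k+1\le j\le2k+1$, then $\Var\,Y\le C\Delta^2$.
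\end{lemma}

\begin{proof}
Expand $Y^2$, group the pairs $(\x,\x')$ according to which entries coincide, and apply \eqref{e:mecke}. Pairs with no common point contribute $(\E Y)^2$. A group with $\ell$ common points, $1\le\ell\le j$, contributes at most the $\mu^{2j-\ell}$-measure of the connected $(2j-\ell)$-tuples. Summing over spanning trees and integrating out one leaf at a time bounds this measure by $CN\lambda^{2j-\ell-1}$. The exponent lies between $k$ and $4k$.
\end{proof}

\begin{lemma}\label{l:cov}
Let $V$ be a $U$-statistic with bounded kernel $F_0$, and let $K=K_0+\dots+K_k$, where
\[
K_i(x,\eta)=\frac1{(k+1)!}\sum_{\x\in\eta^i_{\ne}}\int F_0(x,\x,\y)\,\mu^{k-i}(d\y).
\]
For every measurable $G(\eta)$ bounded in absolute value by a polynomial in $|\eta|$,
\[
\Cov(V,G)=\E\int K(x,\eta)\big[G(\eta\cup\{x\})-G(\eta)\big]\,\mu(dx).
\]
\end{lemma}

\begin{proof}
Let $V_i=\frac1{(k+1)!}\sum_{\x\in\eta^i_{\ne}}\int F_0(\x,\y)\,\mu^{k+1-i}(d\y)$, so that $V_0=\E V$ and $V_{k+1}=V$. For $0\le i\le k$ we have $V_{i+1}=\sum_{x\in\eta}K_i(x,\eta\setminus\{x\})$ and $V_i=\int K_i(x,\eta)\,\mu(dx)$. Telescoping gives
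\[
V-\E V=\sum_{x\in\eta}K(x,\eta\setminus\{x\})-\int K(x,\eta)\,\mu(dx).
\]
Multiply by $G(\eta)$, take expectations, and apply \eqref{e:mecke} to the sum.
\end{proof}

The last lemma restates classical facts about Stein's equation \cite[Lemma 2.3]{cgs}. From now on $\varphi'$ denotes the left derivative.

\begin{lemma}\label{l:stein}
For each $s\in\R$ there is a difference $\varphi$ of two convex $1$-Lipschitz functions such that $\varphi'(t)-t\varphi(t)=\ind{t\le s}-\Phi(s)$ for all $t\in\R$.
\end{lemma}

\begin{proof}
The function $M(t)=\int_0^\infty e^{ty-y^2/2}\,dy=\sqrt{2\pi}\,e^{t^2/2}\Phi(t)$ satisfies $tM(t)=M'(t)-1$. By the integral formula, this quantity is increasing and tends to $-1$ as $t\to-\infty$. Put $\varphi(t)=(1-\Phi(s))M(t)$ for $t\le s$ and $\varphi(t)=\Phi(s)M(-t)$ for $t\ge s$. Then $\varphi$ is continuous and solves the equation, and $t\varphi(t)$ increases from $\Phi(s)-1$ to $\Phi(s)$. Thus $\varphi'$ is the difference of $t\varphi(t)$ and $\Phi(s)-\ind{t\le s}$, both nondecreasing with values in $[-1,1]$.
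\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:be}]
Let $X=(U-\E U)/\sigma$. By Lemma~\ref{l:stein}, it suffices to show that
\begin{equation}\label{e:goal}
\big|\E[X\varphi(X)]-\E\varphi'(X)\big|\le C\Delta/\sigma^2
\end{equation}
for every convex $1$-Lipschitz $\varphi$.

Adding a new point $x$ to $\eta$ changes $U$ by $U'(x,\eta)=\frac1{k!}\sum_{\x'\in\eta^k_{\ne}}F(x,\x')$, and turns $X$ into $X^x=X+U'(x,\eta)/\sigma$. A convex function lies above its tangent lines, so whatever the sign of $U'$,
\begin{equation}\label{e:tangent}
\varphi'(X)\,U'(x,\eta)\le\sigma\big[\varphi(X^x)-\varphi(X)\big]\le\varphi'(X^x)\,U'(x,\eta).
\end{equation}
Let $V$ be the $U$-statistic whose kernel $F_0$ is either $\max(F,0)$ or $\max(-F,0)$. Its function $K$ is nonnegative. Multiply \eqref{e:tangent} by $K(x,\eta)$, integrate against $\mu$, and take expectations. Using Lemma~\ref{l:cov} in the middle and \eqref{e:mecke} on the right, we obtain
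\begin{equation}\label{e:sandwich}
\E[\varphi'(X)\Gamma_1]\le\sigma\,\Cov(V,\varphi(X))\le\E[\varphi'(X)\Gamma_2],
\end{equation}
where
\[
\Gamma_1=\int(KU')(x,\eta)\,\mu(dx),\qquad\Gamma_2=\sum_{x\in\eta}(KU')(x,\eta\setminus\{x\}).
\]
By \eqref{e:mecke} and Lemma~\ref{l:cov} with $G=U$, both $\Gamma_1$ and $\Gamma_2$ have mean $\Cov(V,U)$.

Both also have variance at most $C\Delta^2$. To see this, multiply out $K_iU'$ and group the terms $F_0(x,\x,\y)F(x,\x')$ according to which entries of $\x$ and $\x'$ coincide. A term with $\ell$ coincidences, $0\le\ell\le k$, involves $2k+1-\ell$ points and vanishes unless all are within distance $\delta$ of $x$. The point $x$ is integrated in $\Gamma_1$. In $\Gamma_2$ it is summed, and is distinct from the other summed points. So each of $\Gamma_1,\Gamma_2$ is a sum of at most $C$ cluster sums covered by Lemma~\ref{l:var}.

Since $|\varphi'|\le1$, replacing $\Gamma_1$ and $\Gamma_2$ by their common mean changes the two ends of \eqref{e:sandwich} by at most $C\Delta$. Therefore
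\[
\big|\sigma\,\Cov(V,\varphi(X))-\Cov(V,U)\,\E\varphi'(X)\big|\le C\Delta.
\]
The expression inside the absolute value is linear in $V$, and $U$ is the difference of the two choices of $V$. The bound thus holds for $V=U$, and dividing by $\sigma^2$ gives \eqref{e:goal}.
\end{proof}

\subsection{Light and heavy tails}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $c_1,\dots,c_m\in\R$. By Proposition~\ref{p:cov}, $\tau_{k,n}^{-1}\Var\,U_n$ converges to $\sigma_\infty^2:=\Var\sum_ic_i\G(\theta_i)$. Now $U_n$ is a $U$-statistic of the restricted process $\eta=\Pn\cap\bigcup_iH_n(\theta_i)$, with the uniformly bounded kernel
\[
F(\Y)=h(\Y/r_n)\sum_{i=1}^mc_i\ind{\Y\subset H_n(\theta_i)}.
\]
Suppose that $\sigma_\infty>0$. By \eqref{e:mass}, Theorem~\ref{t:be} applies to a fixed multiple of $U_n$, with $\delta=\kappa r_n$, $N=CN_n$ and $\lambda=C\lambda_n$. In each regime $\tau_{k,n}$ has the order of $N_n\lambda_n^k(1+\lambda_n)^k$. The distance in \eqref{e:rate} is therefore at most
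\[
C\,\frac{\big(N_n\lambda_n^k(1+\lambda_n)^{3k}\big)^{1/2}}{N_n\lambda_n^k(1+\lambda_n)^k}=C\bigg(\frac{(1+\lambda_n)^k}{N_n\lambda_n^k}\bigg)^{1/2}\le C\Lambda_n^{-1/2}.
\]
This proves \eqref{e:rate}, and so far we have not used $\tau_{k,n}\to\infty$.

That assumption gives $\Lambda_n\to\infty$. Indeed, if $\chi<\infty$ then $\Lambda_n$ and $\tau_{k,n}$ have the same order. If $\chi=\infty$ then eventually $\Lambda_n=N_n=\lambda_n/\det Q_n$, and $\det Q_n$ is bounded. Hence $\tau_{k,n}^{-1/2}(U_n-\E U_n)\Rightarrow\sigma_\infty Z$. When $\sigma_\infty=0$, the same conclusion follows from Chebyshev's inequality. The Cram\'er--Wold theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:ind}]
The normalized pair converges to a pair of independent nondegenerate Gaussians. Its limit has a continuous distribution function, so the joint and marginal distribution functions converge uniformly.
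\end{proof}

\begin{remark}\label{r:compare}
We check that Theorem~\ref{t:main} contains the three central limit theorems of \cite{thomas}.

Theorems 4.3 and 4.6 there fall under cases (L1) and (H), where $\lambda_n=ng(t_n)r_n^d$. They assume $nr_n^d\to\infty$, give the rate $(nq_ng(t_n)^{3k+1})^{-1/2}$, and assert convergence when this rate tends to zero. For large $n$ we then have $\min(1,\lambda_n)\ge g(t_n)$, so
\[
\Lambda_n\ge nq_ng(t_n)^{k+1}\ge nq_ng(t_n)^{3k+1}.
\]
Theorem 4.5 there falls under case (L3), where $\lambda_n=N_n$, and has the rate $(n[q_ng(t_n)]^{3k+1})^{-1/2}$. By \eqref{e:mass}, $q_ng(t_n)$ has the order of $\int_{H_n(\theta)}f$, which tends to zero. So $N_n\ge n[q_ng(t_n)]^{3k+1}$, and $\Lambda_n=N_n$ whenever that rate is at most $1$.

In every case, then, \eqref{e:rate} implies the earlier rate. Since $\Lambda_n\le C\tau_{k,n}$, the earlier growth conditions imply $\tau_{k,n}\to\infty$. For integer-valued $h$, this last condition is also necessary for a nondegenerate Gaussian limit, because the normalized statistic lives on a lattice of span $\tau_{k,n}^{-1/2}$.
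\end{remark}

\section{Conditional bounds}\label{s:cond}

Let $S^*_{k,n}(\theta)$ be defined like $S_{k,n}(\theta)$, but for the Poisson process with intensity $nf/\int_{H_n(\theta)}f$ on $H_n(\theta)$. For constant $r_n$ and $t_n=o(n^{1/d})$, Theorem 5.1 of \cite{thomas} gives the Kolmogorov rates $t_n^{2dk}n^{-1/2}$, $q_n^{2k}n^{-1/2}$ and $n^{-1/2}$ in cases (H), (L1) and (L3), respectively. The last of these rates holds for every tail.

\begin{corollary}
In any of the four cases, suppose that $r>0$, $t_n=o(n^{1/d})$ and $\I_{k,1}(\theta)>0$. Then
\[
d_K\bigg(\frac{S^*_{k,n}(\theta)-\E S^*_{k,n}(\theta)}{(\Var\,S^*_{k,n}(\theta))^{1/2}},Z\bigg)=O(n^{-1/2}).
\]
\end{corollary}

\begin{proof}
The factor $n$ in the intensity entered the proof of \eqref{e:rate} only through $N_n$ and $\lambda_n$, so we may replace it by $n/\int_{H_n(\theta)}f$. Then $N_n$ has order $n$ by \eqref{e:mass}. Each diagonal entry of $Q_n$ is at least $r_n/t_n$, so $\lambda_n\ge N_n(r_n/t_n)^d\to\infty$. Thus $\Lambda_n=N_n$ eventually, and \eqref{e:rate} gives the claim.
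\end{proof}

\end{document}
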